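\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title[Geometric local systems via traces]{Geometric local systems on the
four-punctured line via traces}
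\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Litt classified the rank two local systems of geometric origin on
$\PP^1\setminus\{0,1,\lambda,\infty\}$ whose local monodromies are Jordan
blocks with eigenvalues $1,1,1,-1$. We give a short proof of their
classification which uses neither Katz's theorems on middle convolution nor
the Simpson correspondence. The local systems are identified by their traces,
all of which we obtain from one computation, by cutting the sphere along a
Jordan curve. The description by torsion points conjectured by Sun--Yang--Zuo
then follows from the evaluation of a residue.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible rank two local system on a sphere with three punctures is
determined by its local monodromy. With a fourth puncture such local systems
move in families, and it is a difficult problem to say which members of a
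family come from algebraic geometry. Lam and Litt \cite{LL} solved this problem
for one choice of local monodromy, which arises in conjectures of
Sun--Yang--Zuo \cite{SYZ}. Their solution rests on Katz's theory of middle
convolution \cite{Katz}. Independently, Yang and Zuo \cite{YZ} constructed the
same local systems using $p$-adic Hodge theory and the Langlands
correspondence.

The purpose of this note is to prove the theorems of Lam and Litt over $\CC$ by
classical means.

\subsection{Main results}

Fix $\lambda\in\CC\setminus\{0,1\}$ and put
$X=\PP^1\setminus\{0,1,\lambda,\infty\}$. We study complex local systems $\VV$
of rank two on $X$ with the following property:
\begin{itemize}
\item[$(\star)$] the local monodromy is conjugate to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at each of
$0,1,\lambda$, and to
$\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$ at $\infty$.
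\end{itemize}

\begin{definition}
A local system $\VV$ on $X$ is \emph{of geometric origin} if $\VV|_U$ is a
subquotient of $R^n\pi_*\CC$ for some $n$, some non-empty Zariski open
$U\subset X$, and some smooth proper morphism $\pi\colon Y\to U$. It is
\emph{MCG-finite} if its isomorphism class has finite orbit under the mapping
class group of $X$.
\end{definition}

\begin{theorem}[Lam--Litt]\label{thm:main}
For every $\lambda$, infinitely many pairwise non-isomorphic local systems on
$X$ satisfy $(\star)$ and are of geometric origin. Every such local system is
MCG-finite.
\end{theorem}

Behind this is an explicit classification. Let $E$ be the elliptic curve
$y^2=t(t-1)(t-\lambda)$, with origin $e$ at infinity, and let
$f\colon E\to\PP^1$ be the function $t$. Write $x$ for the coordinate on $X$,
and let $W\to E\times X$ be the normal double cover defined by
\[
s^2=t-x.
\]
As $t$ has a double pole at $e$, this cover is branched exactly along the graph
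of $f$. The projection $p\colon W\to X$ is a smooth projective family of curves
$W_x$ of genus two. Let $Z_m\to W$ be the finite \'etale cover obtained by base
change from $[m]\colon E\to E$, and let $p_m\colon Z_m\to X$ be its projection.
These are the restrictions to $X$ of the families $W'$ and $Z'_m$ of \cite{LL};
see also \S\ref{ss:cover}.

Given a rank one local system $\LL$ on $E$, pull it back to $W$ and set
\[
\VV_\LL=(R^1p_*\LL)^-,
\]
the summand on which the involution $s\mapsto -s$ acts by $-1$.

\begin{theorem}[Lam--Litt]\label{thm:explicit}
The local systems satisfying $(\star)$ are exactly the $\VV_\LL$ with $\LL^2$
non-trivial, and $\VV_\LL$ determines $\LL$ up to inversion. Such a local
system is of geometric origin if and only if $\LL$ has finite order. If $\LL^m$
is trivial, then $\VV_\LL$ is a direct summand of $R^1p_{m*}\CC$.

In particular, every local system of geometric origin satisfying $(\star)$
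occurs in the cohomology of $Z_m\to X$ for some $m$.
\end{theorem}

\begin{example}
For a suitable $\LL$ of order three, the monodromy matrices of $\VV_\LL$ at
$0,1,\lambda$ are
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\begin{pmatrix}2&1\\-1&0\end{pmatrix}.
\]
By Corollary~\ref{cor:all} below, it is enough to check that the product of all
three has trace $-2$, and that the product of any two has trace
$1=-\zeta_3-\zeta_3^{-1}$.
\end{example}

The proof has two steps. A local system satisfying $(\star)$ is determined by
its traces along seven Jordan curves. When $x$ travels around a Jordan curve,
$\sqrt{t-x}$ changes sign if $t$ is inside the curve and returns to its value
if $t$ is outside. This observation, with the additivity of Euler
characteristics, computes the rank of $\VV_\LL$ and all seven traces
(Proposition~\ref{prop:cut}), and shows that the $\VV_\LL$ exhaust the
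possibilities. Next, if $\VV_\LL$ is of geometric origin, its period map forces
the four local monodromies to translate in the same direction. The sign at
$\infty$ then confines two of the traces to $[-2,2]$ (Lemma~\ref{lem:unitary}),
and Kronecker's theorem shows that $\LL$ has finite order.

\begin{remark}[Comparison with earlier work]\leavevmode
\begin{enumerate}
\item The construction of $\VV_\LL$ is that of Lam and Litt, for whom it is the
middle convolution of $f_*\LL$. They too conclude with Kronecker's theorem.
Their proof uses Katz's inversion and irreducibility theorems, the formula for
the local monodromy of a convolution, the fact that convolution preserves
geometric origin, Simpson's correspondence for parabolic Higgs bundles, and a
computation of the Higgs field. The shortest earlier argument we know, sketched
in \cite[Proposition~5.2.1]{Litt}, applies middle convolution to $\VV$ itself,
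and so also depends on Katz's theory. None of these results is used in our
proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}. Beyond textbook
material we quote only the Fricke--Vogt theorem on traces of $2\times2$
matrices, and the fact, also needed in \cite{LL}, that local systems of
geometric origin carry variations of Hodge structure.

\item Several ingredients have precedents. The case $k=2$ of
Proposition~\ref{prop:cut} is an instance of the invariance of pairwise traces
under Euler transforms and Okamoto symmetries \cite{IIS, Boalch}. Takemura
proves this invariance by a matrix computation with Pochhammer contours
\cite[\S2]{Tak2}, and in \cite{Tak1} he uses integral representations to find
the monodromy of differential equations of the type considered here. The
parametrization in Lemma~\ref{lem:cayley} is classical; see \cite{CL}.
Representations into $\SL_2(\RR)$ for which no simple loop is hyperbolic, of
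the kind met in Lemma~\ref{lem:unitary}, are studied in \cite{BG, DT}, and the
sign found in that lemma is the simplest case of the positivity in \cite{Schmid}.
What we add is the cutting argument, which treats all Jordan curves and all
$\LL$ at once, and its combination with the trace bound.
\end{enumerate}
\end{remark}

\subsection{The zero of the Higgs field}

Suppose that $\VV$ satisfies $(\star)$ and underlies a polarized complex
variation of Hodge structure ($\CC$-VHS). Its Hodge filtration consists of a
single line subbundle $F$ of $\mathcal V=\VV\otimes\OO_X$ (see
\S\ref{ss:vhs}), and the connection induces the Higgs field
$\theta\colon F\to(\mathcal V/F)\otimes\Omega^1_X$. We also recover the complex
form of \cite[Conjecture~4.10]{SYZ} established in \cite{LL}.

\begin{theorem}[Lam--Litt]\label{thm:higgs}
The Higgs field vanishes at exactly one point $w(\VV)$ of $X$. The map $w$ is a
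bijection from the set of isomorphism classes of local systems which satisfy
$(\star)$ and underlie a $\CC$-VHS onto $X$. Such a local system is of
geometric origin if and only if $w(\VV)=f(q)$ for a torsion point $q\in E$.
\end{theorem}

The paper \cite{LL} also reproves a theorem of Lin--Sheng--Wang on the
Higgs--de Rham flow in positive characteristic. We do not treat positive
characteristic here.

\section{Preliminaries on traces and Hodge structures}

\subsection{Trace coordinates}\label{ss:traces}

Choose standard generators $\gamma_1,\dots,\gamma_4$ of $\pi_1(X)$: positively
oriented loops about $0,1,\lambda,\infty$ with
$\gamma_1\gamma_2\gamma_3\gamma_4=1$. The classes
\begin{equation}\label{eq:seven}
\gamma_1,\ \gamma_2,\ \gamma_3;\qquad
\gamma_1\gamma_2,\ \gamma_2\gamma_3,\ \gamma_1\gamma_3;\qquad
\gamma_1\gamma_2\gamma_3
\end{equation}
are freely homotopic to smooth Jordan curves in $\CC$ enclosing, respectively,
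one, two and three of the points $0,1,\lambda$.

For a rank two local system with monodromy $\rho$, put $T_j=\rho(\gamma_j)$ for
$j\le3$ and $T_4=-\rho(\gamma_4)$, so that $T_1T_2T_3T_4=-1$. Call the local
system \emph{admissible} if all four $T_j$ are unipotent. Thus $(\star)$ says
that it is admissible and that no $T_j$ is the identity. An admissible local
system has trivial determinant. It is irreducible, since $T_1T_2T_3T_4$ would
act as $+1$ on an invariant line. Its \emph{coordinates} are
\begin{equation}\label{eq:coords}
A=\tr T_1T_2=-\tr T_3T_4,\qquad B=\tr T_2T_3=-\tr T_4T_1,\qquad C=\tr T_1T_3,
\end{equation}
where we have used $\tr M=\tr M^{-1}$ for $M\in\SL_2(\CC)$.

The theorem of Fricke and Vogt \cite[\S5]{Goldman} says that an irreducible
representation $\pi_1(X)\to\SL_2(\CC)$ is determined up to conjugacy by the
traces of the seven elements \eqref{eq:seven}, and that these traces satisfy a
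polynomial relation. For boundary traces $2,2,2,-2$ the relation is Cayley's
cubic
\begin{equation}\label{eq:cayley}
A^2+B^2+C^2+ABC=4.
\end{equation}
So an admissible local system is determined by its coordinates, and they
satisfy \eqref{eq:cayley}.

\begin{lemma}\label{lem:cayley}
Every solution of \eqref{eq:cayley} has the form
\begin{equation}\label{eq:param}
A=-a-a^{-1},\qquad B=-b-b^{-1},\qquad C=-ab-(ab)^{-1}
\end{equation}
for a pair $(a,b)\in(\CC^\times)^2$, unique up to
$(a,b)\mapsto(a^{-1},b^{-1})$.
\end{lemma}

\begin{proof}
The first two equations determine each of $a,b$ up to inversion, and turn
\eqref{eq:cayley} into
$(C+ab+a^{-1}b^{-1})(C+ab^{-1}+a^{-1}b)=0$. Inverting $b$ exchanges the two
factors, which gives existence. Both factors vanish only if $a^2=1$ or $b^2=1$,
which gives uniqueness.
\end{proof}

Pairs $(a,b)$ also describe rank one local systems on $E$. Indeed,
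$\pi_1(E)\cong\ZZ^2$ is the group of words of even length in the quotient of
$\pi_1(X)$ by the relations $\gamma_j^2=1$. It has the basis
$\gamma_1\gamma_2,\ \gamma_2\gamma_3$, whose product is $\gamma_1\gamma_3$. We
call the monodromies $(a,b)$ of $\LL$ on this basis the \emph{parameters} of
$\LL$. The involution of $E$ acts on $\pi_1(E)$ by inversion, so the
eigenvalues of $f_*\LL$ along $\gamma_1\gamma_2$, $\gamma_2\gamma_3$,
$\gamma_1\gamma_3$ are $a^{\pm1}$, $b^{\pm1}$, $(ab)^{\pm1}$. Along each
$\gamma_j$ they are $1$ and $-1$, because $\gamma_j$ exchanges the two sheets
and $\gamma_j^2$ acts trivially.

\subsection{Variations of Hodge structure}\label{ss:vhs}

A $\CC$-VHS on a local system is a smooth decomposition
$\bigoplus\mathcal V^r$ of the associated flat bundle, orthogonal for a flat
Hermitian form $h$ with $(-1)^rh>0$ on $\mathcal V^r$, such that the subbundles
$\bigoplus_{r\ge n}\mathcal V^r$ are holomorphic and satisfy Griffiths
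transversality. We use the following standard facts
\cite[1.12--1.13]{Deligne}.

\emph{If $\pi\colon Y\to U$ is smooth and proper over a smooth algebraic curve,
then, after shrinking $U$, each irreducible subquotient of $R^n\pi_*\CC$
underlies a $\CC$-VHS. On an irreducible local system over $U$, the Hodge
decomposition of a $\CC$-VHS is unique up to a shift of indices.}

(Shrinking $U$ serves only to reduce to projective $\pi$, by Chow's lemma and
resolution of singularities.)

Suppose that $\VV$ satisfies $(\star)$ and that $\VV|_U$ underlies a
$\CC$-VHS. A non-trivial unipotent matrix preserves no definite Hermitian form,
so $h$ has signature $(1,1)$ and the Hodge decomposition consists of two lines.
The one with the larger index is a holomorphic subbundle $F$ on which $h$ is
definite.

\section{Computing the cohomology}

\subsection{Betti computations}

We write $[\,\cdot\,]$ for classes in the Grothendieck group of local systems
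on a circle. Such a class is simply the list of eigenvalues of the monodromy,
with multiplicities.

\begin{proposition}\label{prop:cut}
Let $c\subset X$ be a smooth Jordan curve enclosing $k$ of the points
$0,1,\lambda$, and let $\varepsilon$ be the rank one local system on $c$ with
monodromy $-1$. For every rank one local system $\LL$ on $E$,
\[
[\VV_\LL|_c]=[(f_*\LL)|_c\otimes\varepsilon]
+(k-2)\bigl([\varepsilon]-[\CC]\bigr).
\]
\end{proposition}

\begin{proof}
Push $\LL$ forward along $W\to E\times X$, take the anti-invariant part, and
restrict to $E\times c$. The resulting sheaf $\GG$ is zero on the graph
$\Gamma=\{t=x\}$. Elsewhere it is the tensor product of $\LL$ with the sign
local system of the cover $s^2=t-x$. Let $\pi\colon E\times c\to c$ be the
projection. By proper base change, $R^n\pi_*\GG=(R^np_*\LL)^-|_c$. This is zero
for $n=0$, since an anti-invariant flat section on the connected curve $W_x$
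vanishes at the ramification points. It is then zero for $n=2$ by Poincar\'e
duality. Hence
\begin{equation}\label{eq:euler}
\sum_n(-1)^n[R^n\pi_*\GG]=-[\VV_\LL|_c].
\end{equation}

Let $\Delta\subset\CC$ be the closed disc bounded by $c$, and let $t_0$ be an
interior point. Put $K=f^{-1}(\Delta)$ and $K'=E\setminus K$. Their Euler
characteristics with compact support are $2-k$ and $k-2$. By the long exact
sequence of a closed subset and its complement, the left side of
\eqref{eq:euler} is the sum of the classes $\sum(-1)^n[R^n\pi_!(\cdot)]$ for
the restrictions of $\GG$ to $K'\times c$ and to $K\times c$.

\emph{Outside.} The function $(t-x)/(t-t_0)$ maps
$(\PP^1\setminus\Delta)\times c$ to $\CC^\times$, and equals $1$ on the
deformation retract $\{\infty\}\times c$. So it has a continuous square root.
Over $K'\times c$ our cover is therefore isomorphic to $s^2=t-t_0$, which does
not involve $x$. Thus $\GG|_{K'\times c}$ is pulled back from a rank one local
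system on $K'$, and contributes $(k-2)[\CC]$.

\emph{Inside.} The function $(t-x)/(t_0-x)$ maps
$(\Delta\times c)\setminus\{t=x\}$ to $\CC^\times$, and equals $1$ on the
deformation retract $\{t_0\}\times c$. So it too has a continuous square root.
Over $(K\times c)\setminus\Gamma$ our cover is therefore isomorphic to
$s^2=t_0-x$, whose sign local system is $\varepsilon$. As $\GG$ is zero on
$\Gamma$, we obtain an exact sequence
\[
0\to\GG|_{K\times c}\to\LL|_K\boxtimes\varepsilon\to
(\LL\boxtimes\varepsilon)|_\Gamma\to0.
\]
The middle term contributes $(2-k)[\varepsilon]$, by the K\"unneth formula. The
last contributes $[(f_*\LL)|_c\otimes\varepsilon]$, because $\Gamma\to c$ is the
cover $f^{-1}(c)\to c$. Altogether
\[
-[\VV_\LL|_c]=(k-2)[\CC]+(2-k)[\varepsilon]
-[(f_*\LL)|_c\otimes\varepsilon].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:all}
If $\LL$ has parameters $(a,b)$, then $\VV_\LL$ is admissible, with coordinates
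\eqref{eq:param}. Every admissible local system is isomorphic to $\VV_\LL$ for
some $\LL$, unique up to inversion. It satisfies $(\star)$ if and only if
$\LL^2$ is non-trivial.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:cut} to the curves \eqref{eq:seven}. For $k=1$ and
$k=3$ we have $[(f_*\LL)|_c]=[\CC]+[\varepsilon]$, so $[\VV_\LL|_c]$ is
$2[\CC]$ and $2[\varepsilon]$ respectively. Hence $\VV_\LL$ has rank two and is
admissible. For $k=2$ the eigenvalues of $\VV_\LL$ are the negatives of those
of $f_*\LL$, which gives \eqref{eq:param}. The second assertion now follows
from Lemma~\ref{lem:cayley} and the Fricke--Vogt theorem.

If some $T_j=1$, then $A,B\in\{\pm2\}$ by \eqref{eq:coords}, so $\LL$ is one of
the four local systems with $\LL^2$ trivial. Conversely, the unipotent matrices
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
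\begin{pmatrix}-1&2\\-2&3\end{pmatrix}
\]
have product $-1$. Inserting the identity into this list in each of the four
possible places gives four non-isomorphic admissible local systems violating
$(\star)$. They must account for all four such $\LL$.
\end{proof}

\subsection{de Rham computations}

This subsection is needed only for Theorem~\ref{thm:higgs}. Recall that the
rule $\LL\otimes\OO_E\cong\OO_E(q-e)$ defines a group isomorphism
$\LL\mapsto q$ from the unitary rank one local systems on $E$ onto $E$.

\begin{lemma}\label{lem:zero}
Let $\LL$ be unitary, with corresponding point $q\notin E[2]$. Then $\VV_\LL$
underlies a $\CC$-VHS whose Higgs field vanishes at $f(q)$ and nowhere else on
$X$.
\end{lemma}

\begin{proof}
The Hodge decomposition of $H^1(W_x,\LL)$ makes $\VV_\LL$ a $\CC$-VHS, whose
$(1,0)$-part consists of the anti-invariant holomorphic $1$-forms with values
in $\LL$. The same holds for $\LL^{-1}$. Cup product is a perfect pairing
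between $\VV_\LL$ and $\VV_{\LL^{-1}}$, and it vanishes on pairs of holomorphic
forms.

Let $g_+$ be a meromorphic section of $\LL\otimes\OO_E$ with divisor $(q)-(e)$.
Then $g_-=(t-f(q))/g_+$ is a meromorphic section of $\LL^{-1}\otimes\OO_E$ with
divisor $(-q)-(e)$. The anti-invariant forms
\[
\eta_\pm=\frac{g_\pm}{s}\,\frac{dt}{y}
\]
are holomorphic on $W_x$, because $1/s$ vanishes above $e$ and $dt/y$ vanishes
at the two points $s=0$. So $\eta_+$ spans $F$, and $\eta_-$ spans its
annihilator. Thus $\theta$ vanishes exactly where
$\langle\nabla_{\partial/\partial x}\eta_+,\eta_-\rangle$ does.

Differentiating periods under the integral sign shows that
$\nabla_{\partial/\partial x}\eta_+$ is represented by
$\xi=g_+\,dt/(2ys^3)$, whose only poles are at $s=0$. Near each of these two
points $s$ is a coordinate, $t=x+s^2$, and
\[
\xi=\frac{g_+}{y}\,\frac{ds}{s^2},\qquad \eta_-=\frac{2g_-}{y}\,ds.
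\]
In a flat trivialization the functions $g_\pm/y$ are even in $s$, so $\xi$ has
no residues. The residue formula for the cup product of differentials of the
second kind gives, up to a sign depending on conventions,
\[
\langle\xi,\eta_-\rangle
=2\pi i\sum_{s=0}\operatorname{Res}\Bigl(\xi\int\eta_-\Bigr)
=2\pi i\sum_{s=0}\frac{2g_+g_-}{y^2}
=8\pi i\,\frac{x-f(q)}{x(x-1)(x-\lambda)}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Preliminaries}

\begin{lemma}\label{lem:unitary}
Suppose that $\VV_\LL$ satisfies $(\star)$ and underlies a $\CC$-VHS on a
non-empty Zariski open $U\subset X$. Then $\LL$ is unitary.
\end{lemma}

\begin{proof}
Let $h$ and $F$ be as in \S\ref{ss:vhs}. Changing the sign of $h$ if necessary,
assume that $h>0$ on $F$. Choose a basis of a fibre in which
$h(v,v)=\operatorname{Im}(v_1\bar v_2)$. As $\pi_1(U)\to\pi_1(X)$ is onto, the
monodromy $\rho$ preserves $h$, and so takes values in $\SL_2(\RR)$. The
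positive lines form the upper half-plane $\HH$. Thus $F$ defines a
$\rho$-equivariant holomorphic map from the universal cover of $U$ to $\HH$.

Each $T_j$ is conjugate in $\SL_2(\RR)$ to
$N(\mu_j)=\left(\begin{smallmatrix}1&\mu_j\\0&1\end{smallmatrix}\right)$ for
some real $\mu_j\ne0$. We claim that $\mu_j>0$. Uniformize a small punctured
disc about the $j$th puncture by $z\mapsto\exp(2\pi iz)$, $z\in\HH$. Our map,
composed with a suitable element of $\SL_2(\RR)$, gives a holomorphic
$\tau\colon\HH\to\HH$ with $\tau(z+1)=\tau(z)+\mu_j$. (This holds for $j=4$ as
well, since $-1$ acts trivially on $\HH$.) Then $\exp(2\pi i\tau/|\mu_j|)$ is a
bounded holomorphic function on the punctured disc, with winding number
$\mu_j/|\mu_j|$ around the puncture. It extends holomorphically to the disc, so
this winding number is non-negative. This proves the claim.

For $M=(M_{kl})\in\SL_2(\RR)$ and $\mu,\mu'>0$ we have
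\[
\tr\bigl(N(\mu)\,MN(\mu')M^{-1}\bigr)=2-\mu\mu'M_{21}^2\le2.
\]
Hence $\tr T_jT_l\le2$ for all $j,l$. By \eqref{eq:coords}, both $A$ and $B$
lie in $[-2,2]$. By \eqref{eq:param}, this means that $|a|=|b|=1$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The first assertion is part of Corollary~\ref{cor:all}.

If $\LL^m$ is trivial, then $\LL$ is a direct summand of $[m]_*\CC$, the
regular representation of $\pi_1(E)/m\pi_1(E)$. So its pullback to $W$ is a
summand of the direct image of $\CC$ under $Z_m\to W$. Therefore $R^1p_*\LL$,
and with it $\VV_\LL$, is a summand of $R^1p_{m*}\CC$. In particular $\VV_\LL$
is of geometric origin.

Conversely, suppose that $\VV_\LL$ satisfies $(\star)$ and that $\VV_\LL|_U$ is
a subquotient of $R^n\pi_*\CC=(R^n\pi_*\ZZ)\otimes\CC$, with $\pi$ smooth and
proper. Let $(a,b)$ be the parameters of $\LL$. The numbers $-a$ and $-b$ are
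eigenvalues of the monodromy of $\VV_\LL$, hence of integer matrices, so $a$
and $b$ are algebraic integers. Apply a field automorphism $\sigma$ of $\CC$ to
the monodromy matrices of $\VV_\LL$. The resulting local system satisfies
$(\star)$, and on $U$ it is again an irreducible subquotient of
$(R^n\pi_*\ZZ)\otimes\CC$. By \S\ref{ss:vhs} it underlies a $\CC$-VHS on a
non-empty Zariski open set. By Corollary~\ref{cor:all} it corresponds to the
parameters $(\sigma a,\sigma b)$, so Lemma~\ref{lem:unitary} gives
$|\sigma a|=|\sigma b|=1$. Thus all conjugates of the algebraic integers $a,b$
lie on the unit circle. By Kronecker's theorem $a$ and $b$ are roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are infinitely many $\LL$ of finite order, so the first assertion follows
from Theorem~\ref{thm:explicit}.

For the second, we may assume by the same theorem that $\VV=\VV_\LL$ with
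$\LL^m$ trivial. Over any Jordan curve separating the punctures into two pairs
the cover $f$ is trivial. By Proposition~\ref{prop:cut}, the eigenvalues of
$\VV$ along such a curve are therefore negatives of $m$th roots of unity. An
orientation-preserving diffeomorphism $\phi$ of $X$ fixing each puncture
permutes these curves. So $\phi^*\VV$ is admissible, and its coordinates lie in
a finite set independent of $\phi$. Hence there are finitely many $\phi^*\VV$
up to isomorphism. The classes of such $\phi$ form a subgroup of finite index
in the mapping class group, so $\VV$ is MCG-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}]
By Corollary~\ref{cor:all} and Lemmas~\ref{lem:zero} and~\ref{lem:unitary}, the
local systems in question are the $\VV_\LL$ with $\LL$ unitary and $\LL^2$
non-trivial. They correspond bijectively to the pairs $\pm q$ in
$E\setminus E[2]$, and $w(\VV_\LL)=f(q)$. The map $f$ identifies the set of
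these pairs with $X$. Finally, $q$ is torsion exactly when $\LL$ has finite
order, so the last assertion follows from Theorem~\ref{thm:explicit}.
\end{proof}

\section{Some loose ends}

\subsection{The choice of double cover}\label{ss:cover}

In \cite{LL} the cover $W'\to E\times\PP^1$ is specified by its branch divisor,
the union of $E\times\{\infty\}$ and the graph of $f$. The cover $s^2=t-x$ has
this branch divisor. Any other such cover differs from it by a line bundle of
order two on $E$, which becomes trivial after pullback by $[2]$. So $Z_m$ does
not depend on the choice when $m$ is even. Since $m$ may be replaced by $2m$,
the last assertion of Theorem~\ref{thm:explicit} holds for every choice.

\subsection{Points of order at most two}

In \cite{LL}, $w(\VV)$ is defined as the unique zero on $\PP^1$ of the
logarithmic extension of $\theta$. This agrees with our definition, as $\theta$
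already vanishes at a point of $X$. The torsion statement is made there without
excluding $E[2]$. Those four points correspond to the four admissible local
systems with a scalar local monodromy found in Corollary~\ref{cor:all}. These
are summands of $R^1p_{2*}\CC$, and so are of geometric origin, but they do not
satisfy $(\star)$.

\end{document}
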